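\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\slope}{\operatorname{sl}}

\begin{document}

\title[Semifree Hamiltonian $S^1$-manifolds with minimal fixed sets]{Tolman's symplectic Petrie problem for semifree Hamiltonian circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact Hamiltonian $S^1$-manifold with the same even Betti numbers as $\CP^n$. Tolman asked whether $M$ has the integral cohomology groups of $\CP^n$, and whether its cohomology ring determines its Chern classes. We answer both questions affirmatively for semifree actions, in every dimension and for any number of fixed components. More generally, suppose that $\sum(\dim(F)+2)=\dim(M)+2$, where $F$ runs over the fixed components. We first show that $M$ is simply connected, whatever the weights are. We then show that a semifree action has at most three fixed components, and that $M$ has the integral cohomology ring and Chern classes of a projective space or of a quadric. The proofs use localization, quantum cohomology and quantum Steenrod squares.
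\end{abstract}

\maketitle

\section{Introduction}

A circle action on a manifold with little cohomology tends to determine the characteristic classes of the manifold. The best known expression of this principle is Petrie's conjecture, which predicts that a homotopy $\CP^n$ with a non-trivial smooth circle action has the Pontryagin classes of $\CP^n$.

For Hamiltonian actions one can hope to assume much less. Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n$. The powers of $[\omega]$ give $b_{2i}(M)\geq 1$ for $0\le i\le n$, and $M$ is said to have {\em minimal even Betti numbers} if equality holds for all $i$. Tolman \cite{To} proposed the following symplectic generalization of Petrie's conjecture.

\begin{question}[Tolman]
Suppose that $M$ has minimal even Betti numbers and admits a non-trivial Hamiltonian circle action. Is $H^j(M;\Z)\cong H^j(\CP^n;\Z)$ for all $j$? Does the ring $H^*(M;\Z)$ determine the total Chern class $c(M)$?
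\end{question}

Tolman proved that both answers are positive in dimension at most $6$; see also \cite{Mc}. They are positive in dimension $8$ if the fixed points are isolated \cite{GS,JT}, and there are partial results for isolated fixed points in dimension $10$ \cite{X}. In arbitrary dimension, Li and Tolman \cite{LT} settled the case of two fixed components. For that case Li, Olbermann and Stanley \cite{LOS} proved simple connectivity and finiteness up to equivariant diffeomorphism. Actions with three fixed components and isolated extrema were classified by Li \cite{L1} when $M$ is K\"ahler and the action is holomorphic.

An action is {\em semifree} if it is free away from its fixed points. Semifree Hamiltonian actions are well understood if all fixed points are isolated \cite{Ha,TW}. In this paper we answer Tolman's question for all semifree actions, with no condition on the dimension or on the fixed components. The question for arbitrary weights remains open.

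We work under the following hypothesis.

\begin{assumption}\label{minimal}
The circle acts effectively on a compact connected symplectic manifold $(M,\omega)$ of dimension $2n$, with moment map $\phi$, and
\begin{equation}\label{dim}
\sum_{F\subset M^{S^1}}\big(\dim(F)+2\big)=\dim(M)+2,
\end{equation}
the sum being taken over the components of the fixed point set.
\end{assumption}

Minimal even Betti numbers imply (\ref{dim}), see \cite[Section 4]{LT}. The converse fails, as the even dimensional quadrics show. Our first result does not require the action to be semifree.

\begin{theorem}\label{pi1}
Under Assumption~\ref{minimal}, $M$ is simply connected. The minimum and the maximum of $\phi$ are also simply connected, and they have the real cohomology rings of complex projective spaces.
\end{theorem}

The next two theorems give the classification. We write $Q_n$ for the smooth quadric in $\CP^{n+1}$.

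\begin{theorem}\label{three}
If Assumption~\ref{minimal} holds and the action is semifree, then either
\begin{enumerate}
\item[{\bf (A)}] there are exactly two fixed components, or
\item[{\bf (B)}] $n\geq 3$, and the fixed set consists of an isolated minimum, an isolated maximum, and one component of dimension $2n-4$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ring}
Suppose that Assumption~\ref{minimal} holds and that the action is semifree. Then $H^2(M;\Z)\cong\Z$. Let $x$ be the generator which is a positive multiple of $[\omega]$.
\begin{enumerate}
\item In case {\bf (A)}, $H^*(M;\Z)=\Z[x]/(x^{n+1})$ and $c(M)=(1+x)^{n+1}$.
\item In case {\bf (B)}, there is a ring isomorphism $H^*(M;\Z)\cong H^*(Q_n;\Z)$ which takes $x$ to the hyperplane class, and
$$c(M)=\frac{(1+x)^{n+2}}{1+2x}.$$
\end{enumerate}
\end{theorem}

Part (1) is due to Li and Tolman \cite{LT}; we include it to make the statement complete.

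\begin{corollary}\label{cor}
Both parts of Tolman's question have a positive answer for semifree actions. Moreover, for each $n\geq3$, the manifolds with a semifree action satisfying Assumption~\ref{minimal} fall into finitely many diffeomorphism types.
\end{corollary}

\section{On our results}\label{outline}

We begin with examples which realize the two cases. We then collect the facts about the fixed set which are used throughout, and describe the proofs.

\begin{example}[A]
Let the circle act on $\CP^n$ with weight $1$ on the first $j+1$ homogeneous coordinates and with weight $0$ on the others, where $0\le j<n$. The action is semifree, with fixed set $\CP^j\sqcup\CP^{n-j-1}$.
\end{example}

\begin{example}[B]
For $n\geq 3$, let the circle act on $Q_n=\{z_0z_{n+1}=z_1^2+\dots+z_n^2\}$ by
$$\lambda\cdot[z_0,\dots,z_{n+1}]=[\lambda^{-1}z_0,z_1,\dots,z_n,\lambda z_{n+1}].$$
The action is semifree, and it fixes two points and a copy of $Q_{n-2}$. So (\ref{dim}) holds. The even Betti numbers are minimal exactly when $n$ is odd.
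\end{example}

Let Assumption~\ref{minimal} hold. Denote the fixed components by $F_0,\dots,F_s$, put $\phi_k=\phi(F_k)$, and order them so that $\phi_0\le\dots\le\phi_s$. Write $\dim(F_k)=2d_k$ and $n_k=d_k+1$, so that (\ref{dim}) reads
$$n_0+\dots+n_s=n+1.$$
The normal bundle of $F_k$ is the sum of complex bundles $N_k^+$ and $N_k^-$, according to the signs of the weights. Let $u\in H^2(BS^1)$ be the standard generator. The equivariant symplectic class $\tilde x\in H^2_{S^1}(M;\R)$ satisfies
$$\tilde x|_{F_k}=y-\phi_ku,\qquad\text{where } y=[\omega|_{F_k}].$$

We use the localization formula \cite{AB,BV} and two results of Kirwan \cite{Ki}. First, a class in $H^*_{S^1}(M;\R)$ is determined by its restriction to $M^{S^1}$. Second, if it vanishes on all fixed components below $F_k$, then its restriction to $F_k$ is divisible by the equivariant Euler class $e(N_k^-)$. The first result gives
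\begin{equation}\label{relation}
\prod_{k=0}^s(\tilde x+\phi_ku)^{n_k}=0.
\end{equation}
The next lemma goes back to \cite{To,LT}. We include its short proof.

\begin{lemma}\label{euler}
Under Assumption~\ref{minimal}, the numbers $\phi_k$ are distinct. Up to nonzero constant factors,
$$e(N_k^-)=\prod_{j<k}\big(y+(\phi_j-\phi_k)u\big)^{n_j},\qquad e(N_k^+)=\prod_{j>k}\big(y+(\phi_j-\phi_k)u\big)^{n_j}.$$
In particular, $N_k^-$ has rank $\sum_{j<k}n_j$ and $N_k^+$ has rank $\sum_{j>k}n_j$.
\end{lemma}

\begin{proof}
The class $(\tilde x+\phi_ku)^{d_k}\prod_{j\neq k}(\tilde x+\phi_ju)^{n_j}$ has degree $2n$ and vanishes on every $F_j$ with $j\ne k$. If $w_k$ is the product of the normal weights of $F_k$, localization gives
\begin{equation}\label{volume}
\int_M\omega^n=\frac1{w_k}\prod_{j\neq k}(\phi_j-\phi_k)^{n_j}\int_{F_k}y^{d_k}.
\end{equation}
Hence the $\phi_k$ are distinct. The class $\prod_{j<k}(\tilde x+\phi_ju)^{n_j}$ vanishes on the components below $F_k$, so it restricts on $F_k$ to a nonzero multiple of $e(N_k^-)$. Thus $N_k^-$ has rank at most $\sum_{j<k}n_j$. In the same way $N_k^+$ has rank at most $\sum_{j>k}n_j$. The ranks add up to $n-d_k=\sum_{j\ne k}n_j$, so both bounds are attained and the multipliers are constants.
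\end{proof}

Theorem~\ref{pi1} is proved in Section~\ref{secpi1}. We use a technique of Li, Olbermann and Stanley \cite{LOS}, who map a projectivized normal fiber of one fixed component onto another fixed component. For two components their map has degree one, which forces simple connectivity. Here we know only that the degree is nonzero, and we conclude by comparing Euler characteristics, as in Serre's proof that unirational varieties are simply connected.

Theorem~\ref{three} is proved in Section~\ref{secthree}. We show that the power sums of the weights are polynomial functions of the moment map. At each non-isolated component, Lemma~\ref{euler} prescribes the derivatives of the quadratic and the cubic polynomial. These conditions can be met only in cases {\bf (A)} and {\bf (B)}.

Theorem~\ref{ring} is proved in Section~\ref{secring}. In case {\bf (B)}, localization gives the Chern classes. The main task is to exclude further cohomology, including torsion, on the middle component. Away from the prime $2$ we do this with the quantum product. At the prime $2$ we use quantum Steenrod squares to confine torsion to two degrees, and remove it there by a computation with coefficients in $\Z/4$.

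\section{Proof of Theorem~\ref{pi1}}\label{secpi1}

\begin{lemma}\label{dominate}
Let $X$ be a closed connected oriented manifold of dimension $2d$, and let $y\in H^2(X;\R)$. If a map $f\colon\CP^d\to X$ satisfies $f^*(y^d)\neq0$, then $\pi_1(X)=1$ and $H^*(X;\R)=\R[y]/(y^{d+1})$.
\end{lemma}

\begin{proof}
Let $X'\to X$ be any connected covering, and lift $f$ to $f'\colon\CP^d\to X'$. The pullback of $y^d$ to $X'$ is nonzero, so $X'$ is compact. By Poincar\'e duality, every nonzero homogeneous class on $X'$ divides $y^d$. Therefore $f'^*$ is injective, and $H^*(X';\R)=\R[y]/(y^{d+1})$. So $X$ and its universal cover both have Euler characteristic $d+1$, and the universal covering has one sheet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pi1}]
Put $d=d_0$. The negative gradient flow of $\phi$, for an invariant metric, gives an equivariant deformation retraction $\rho$ of $\{\phi<\phi_1\}$ onto $F_0$. By Lemma~\ref{euler}, $N_1^-$ has rank $d+1$. A small disc in one of its fibers gives an invariant disc $D\subset M$ centered at a point of $F_1$, with $\partial D\subset\{\phi<\phi_1\}$.

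Let $-m_0,\dots,-m_d$ be the weights on $D$, and let the circle act on $S^{2d+1}$ with all weights equal to $-1$. After radial normalization, $(z_i)\mapsto(z_i^{m_i})$ is an equivariant map $S^{2d+1}\to\partial D$. Its composition with $\rho$ is invariant, and so induces a map $f\colon\CP^d\to F_0$.

We pull $\tilde x+\phi_0u$ back to
$$H^*_{S^1}(S^{2d+1};\R)=H^*(\CP^d;\R)=\R[u]/(u^{d+1}).$$
This class equals $\rho^*y$ on $\{\phi<\phi_1\}$, and it equals $(\phi_0-\phi_1)u$ on $D$. Hence $f^*y=(\phi_0-\phi_1)u$, and Lemma~\ref{dominate} applies to $F_0$. Reversing the action gives the claim for $F_s$. Finally, $\pi_1(M)\cong\pi_1(F_0)$ for every compact connected Hamiltonian $S^1$-manifold \cite{L}.
\end{proof}

\section{Proof of Theorem~\ref{three}}\label{secthree}

\subsection{Interpolation along the moment map}
\
\medskip

If $d_k>0$, we define the {\em slope} of a class $c\in H^2(F_k;\R)$ by
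$$\slope(c)=\int_{F_k}c\,y^{d_k-1}\Big/\int_{F_k}y^{d_k}.$$

\begin{lemma}\label{interpolation}
Let Assumption~\ref{minimal} hold, and let $P\in H^{2l}_{S^1}(M;\R)$. Write
$$P|_{F_k}=p_ku^l+p_k'u^{l-1}+\cdots,\qquad p_k\in\R,\quad p_k'\in H^2(F_k;\R).$$
There is a real polynomial $f$ of degree at most $l$ such that $f(\phi_k)=p_k$ for all $k$, and $f'(\phi_k)=-\slope(p'_k)$ whenever $d_k>0$.
\end{lemma}

\begin{proof}
The matrix $\big(\int_M\tilde x^{i+j}\big)_{0\le i,j\le n}$ has zero entries for $i+j<n$ and nonzero constant entries for $i+j=n$. It is therefore invertible over $\R[u]$. So there is a homogeneous polynomial $G(\tilde x,u)$ of degree $l$ such that $\int_M(P-G)\tilde x^i=0$ for $0\le i\le n$. By (\ref{relation}), the same holds for all $i\geq0$.

Set $u=1$ and fix $k$. The $\phi_j$ are distinct. By the Chinese remainder theorem, any polynomial in $y$ on $F_k$ is the restriction of a polynomial in $\tilde x$ which vanishes on the other fixed components. By Lemma~\ref{euler} this applies to $e(N_k^-)e(N_k^+)y^i$. The localization formula now gives
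$$\int_{F_k}(P-G)\,y^i=0\qquad\text{for all } i\geq0.$$
Let $f(t)=G(-t,1)$, so that $G|_{F_k}=f(\phi_k-y)=f(\phi_k)-f'(\phi_k)y+\cdots$. The cases $i=d_k$ and $i=d_k-1$ are the two claims.
\end{proof}

\subsection{Consequences of semifreeness}
\
\medskip

Assume now that the action is semifree, so that all normal weights are $\pm1$. Let $r_k^\pm$ be the rank of $N_k^\pm$, and let $P_l$ be the $l$-th power sum of the equivariant Chern roots of $TM$. On $F_k$ we have
\begin{align*}
P_1&=(r_k^+-r_k^-)u+\cdots,\\
P_2&=(r_k^++r_k^-)u^2+2\big(c_1(N_k^+)-c_1(N_k^-)\big)u+\cdots,\\
P_3&=(r_k^+-r_k^-)u^3+3\big(c_1(N_k^+)+c_1(N_k^-)\big)u^2+\cdots.
\end{align*}
Let $f_1,f_2,f_3$ be the corresponding polynomials from Lemma~\ref{interpolation}. The affine function $f_1$ is positive at $\phi_0$ and negative at $\phi_s$. After scaling $\omega$ and adding a constant to $\phi$, we may assume that $f_1(t)=-t$. Then $\phi_k=r_k^--r_k^+$, and Lemma~\ref{euler} gives
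\begin{equation}\label{gaps}
\phi_{k+1}-\phi_k=n_k+n_{k+1}.
\end{equation}
Define
$$\alpha_k=\sum_{j>k}\frac{n_j}{\phi_j-\phi_k},\qquad\beta_k=\sum_{j<k}\frac{n_j}{\phi_k-\phi_j}.$$

\begin{lemma}\label{constraints}
With this normalization, the following statements hold.
\begin{enumerate}
\item There is a polynomial $g$ of degree at most $2$ such that $g(\phi_k)=n_k$ for all $k$, and $g'(\phi_k)=2(\alpha_k-\beta_k)$ whenever $n_k\geq2$.
\item If $s\geq3$, then two consecutive fixed components cannot both have positive dimension.
\item If $s\geq2$, then some fixed component has positive dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
A bundle $N$ of rank $r$ with all weights equal to $w$ has Euler class $(wu)^r+c_1(N)(wu)^{r-1}+\cdots$. Comparing with Lemma~\ref{euler}, we find that $c_1(N_k^+)=\alpha_ky$ and $c_1(N_k^-)=\beta_ky$. Since $r_k^++r_k^-=n+1-n_k$, the polynomial $g=n+1-f_2$ satisfies (1).

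If $s\geq3$, then $f_3$ and $f_1$ agree at four points, so $f_3(t)=-t$. Hence $\alpha_k+\beta_k=\frac13$ whenever $n_k\geq2$. If $F_j$ is adjacent to such an $F_k$, then (\ref{gaps}) gives $n_j/(n_j+n_k)\le\frac13$, and so $n_j<n_k$. If we also had $n_j\geq2$, the same argument would give $n_k<n_j$. This proves (2).

If all fixed points are isolated, then $s=n$ and the gaps (\ref{gaps}) equal $2$. By (\ref{volume}), $\int_M\omega^n=2^nk!\,(n-k)!$ for every $k$. Comparing $k=0$ with $k=1$ gives $n=1$. This proves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{three}}
\
\medskip

\begin{proof}[Proof of Theorem~\ref{three}]
Suppose first that $s\geq3$. By Lemma~\ref{constraints} (1) and (3), $g-1$ is a nonzero polynomial of degree at most $2$ which vanishes at the levels of the isolated fixed points. So there are at most two such points. By Lemma~\ref{constraints} (2), each of the pairs $\{F_0,F_1\}$ and $\{F_2,F_3\}$ contains one, so there are exactly two. They cannot be $F_0$ and $F_s$, for then $F_1$ and $F_2$ would both have positive dimension.

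Reversing the action if necessary, we may thus assume that $n_0\geq2$. The quadratic $g-1$ is positive at $\phi_0$, and both of its roots are larger than $\phi_0$. Hence $g'(\phi_0)<0$. This contradicts $g'(\phi_0)=2\alpha_0>0$.

Now let $s=2$, and put $D_{ij}=(n_j-n_i)/(\phi_j-\phi_i)$. Since $g$ has degree at most $2$, we have $g'(\phi_0)=D_{01}+D_{02}-D_{12}$. By (\ref{gaps}),
$$D_{01}=\frac{2n_1}{\phi_1-\phi_0}-1,\qquad D_{02}<\frac{2n_2}{\phi_2-\phi_0},\qquad -D_{12}=\frac{n_1-n_2}{n_1+n_2}<1.$$
Adding these, we get $g'(\phi_0)<2\alpha_0$. So $n_0=1$ by Lemma~\ref{constraints} (1). Similarly $n_2=1$, and thus $n_1=n-1$. Finally $n_1\geq 2$ by Lemma~\ref{constraints} (3), and we are in case {\bf (B)}.
\end{proof}

\section{The integral cohomology --- Proof of Theorem~\ref{ring}}\label{secring}

Until Section~\ref{secend}, we assume that we are in case {\bf (B)}. We write $F=F_1$ and $N^\pm=N_1^\pm$; these are line bundles. By (\ref{gaps}) we may scale $\omega$ so that the critical values of $\phi$ are $-1$, $0$ and $1$. Let $x=[\omega]$.

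\subsection{Topological preliminaries}
\
\medskip

\begin{lemma}\label{topology}
The following statements hold.
\begin{enumerate}
\item $\int_Mx^n=2$, and $c(M)=(1+x)^{n+2}/(1+2x)$ in $H^*(M;\R)$.
\item $H_1(M;\Z)=0$, $H_2(M;\Z)\cong\Z$, and $x$ generates $H^2(M;\Z)$.
\item Let $a\in H^j(M;K)$, where $K$ is a field and $0<j<n$. If $xa=0$, then $a^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation (\ref{volume}) for $k=0$ gives $\int_Mx^n=2$. By Lemma~\ref{euler}, $e(N^\pm)=y\pm u$. Embed a small circle bundle $S$ of $N^-$ in $\{\phi<0\}$. Its equivariant cohomology is $H^*(F;\R)[u]/(y-u)$. We compute the equivariant Chern class of $TM|_S$ in two ways. Projecting $S$ to $F$ gives $c(F)(1+y+u)(1+y-u)$. Retracting $\{\phi<0\}$ to the minimum gives $(1+u)^n$. Hence $c(F)(1+2y)=(1+y)^n$. It follows that
$$(1+2\tilde x)\,c^{S^1}(M)=(1+\tilde x)^n(1+\tilde x+u)(1+\tilde x-u)$$
holds on $F$. It also holds at the two extrema, where $\tilde x=\pm u$ and $c^{S^1}(M)=(1\pm u)^n$. So it holds on $M$, and putting $u=0$ proves (1).

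The complement of the maximum is, up to homotopy, a ball with the disc bundle of $N^-$ attached. It is therefore homotopy equivalent to the Thom space of $N^-$. So, for any coefficients, the Thom class $U$ gives isomorphisms
\begin{equation}\label{thom}
H^{j-2}(F)\to H^j(M),\quad\alpha\mapsto U\alpha,\qquad 0<j<2n.
\end{equation}
Likewise $H_1(M;\Z)=0$ and $H_2(M;\Z)\cong\Z$. Both $U$ and $x$ restrict on $F$ to $y\neq0$, so $U=x$. This proves (2). For (3), write $a=U\alpha$. If $xa=U^2\alpha$ vanishes, then so does $a^2=U^2\alpha^2$.
\end{proof}

Let $\pt\in H^{2n}(M;\Z)$ be the positive generator, and let $\ell$ be the generator of $H^{2n-2}(M;\Z)$ with $x\ell=\pt$. Then $x^{n-1}=2\ell$. By Lemma~\ref{topology} (1), $M$ has the Chern numbers of $Q_n$, and hence also its Euler characteristic and signature.

\subsection{The quantum product}
\
\medskip

Since $c_1(M)=nx$, the manifold $M$ is monotone, with minimal Chern number $n$. The small quantum product $*$ is then defined by integer counts on a Morse complex \cite{PSS,MS}. It makes $H^*(M;K)[q]$, with $\deg q=2n$, an associative and graded commutative algebra for any commutative ring $K$. It reduces to the cup product at $q=0$. The Poincar\'e pairing satisfies $\langle a*b,c\rangle=\langle a,b*c\rangle$. For degree reasons,
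\begin{equation}\label{classical}
a*b=ab\qquad\text{if }\deg a+\deg b<2n.
\end{equation}

\begin{lemma}\label{quantum}
After replacing $q$ by $-q$ if necessary, we have
$$\pt*\pt=q^2,\qquad x*\pt=qx,\qquad x*\ell=\pt+q.$$
\end{lemma}

\begin{proof}
Seidel's homomorphism \cite{Se} assigns to a Hamiltonian circle action a unit in quantum cohomology, and to the reversed action the inverse unit. We use the following result of McDuff and Tolman \cite[Theorem 1.10]{MT}. Suppose that the action is semifree near its maximal component $F_{\max}$, and that $2c_1(B)\geq\operatorname{codim}(F_{\max})$ for all classes $B$ of non-constant spheres which are holomorphic for some fixed invariant compatible almost complex structure. Then the unit is the class of $F_{\max}$ times a monomial in the Novikov variables.

Here $2c_1(B)\geq2n$ for every class $B$ of positive area, and both extrema are points. Applying the result to the action and to its reverse, we get $\pt*\pt=q^2$.

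Let $\epsilon\in\Z$ be the three-point invariant of $x$, $\ell$ and $\pt$ in the class of area $1$. Then $x*\pt=\epsilon qx$ and $x*\ell=\pt+\epsilon q$. Since $x*\pt*\pt=q^2x$, we have $\epsilon=\pm1$.
\end{proof}

When we set $q=1$ below, quantum cohomology becomes $\Z/2n$-graded. Its part of degree $0$ is $H^0\oplus H^{2n}$, and its part of degree $j$ is $H^j$ for $0<j<2n$.

\begin{proposition}\label{odd}
Over any field $K$ of characteristic different from $2$, the manifolds $M$ and $Q_n$ have the same Betti numbers. In particular, $H^*(M;\Z)$ has no odd torsion.
\end{proposition}

\begin{proof}
Set $q=1$. The Poincar\'e pairing is nondegenerate on the span of $1,x,\dots,x^n$. Let $T$ be the orthogonal complement of this span. It satisfies $xT\subset T$, and by Lemma~\ref{topology} (2) it lies in degrees $3,\dots,2n-3$. By (\ref{classical}), quantum multiplication by $x$ agrees on $T$ with the cup product. By Lemma~\ref{quantum},
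$$x^{*(n+1)}=2\,x*x*\ell=4x.$$
So $4xa=x^{n+1}a=0$ for $a\in T$, that is, $x*T=xT=0$.

Suppose that $a\in T$ is nonzero and has degree less than $n$. Then $a*a=a^2=0$ by Lemma~\ref{topology} (3). Choose a homogeneous $b$ with $ab=\pt$. We have $a*b=\pt+\gamma$ for some $\gamma\in K$, and $x*a*b=0$ gives $\gamma=-1$. Hence
$$0=(a*b)*(a*b)=(\pt-1)*(\pt-1)=2-2\,\pt,$$
a contradiction. By duality, $T$ is concentrated in degree $n$. Its dimension is then determined by $\chi(M)=\chi(Q_n)$.
\end{proof}

\subsection{Quantum Steenrod squares}
\
\medskip

In this subsection $H=H^*(M;\F_2)$, and $\theta$ is a variable of degree $1$. For $b\in H^j$, let $\St(b)=\sum_{i=0}^j\theta^{j-i}\Sq^ib$. We need the following theorem of Seidel and Wilkins \cite{SW}, stated here for our manifold. There is an $\F_2[\theta,q]$-linear endomorphism $Q\Sigma_b$ of $H[\theta,q]$, of degree $2j$, which is the cup product with $\St(b)$ at $q=0$, and which commutes with the quantum connection
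$$\nabla=\theta^2q\,\partial_q+x*.$$

\begin{lemma}\label{steenrod}
The following statements hold in $H$.
\begin{enumerate}
\item $x^m\neq0$ if $2m\le n$.
\item If some $b\in H^j$ is not a polynomial in $x$, then $x^{\lfloor j/2\rfloor+1}=0$.
\item If $n$ is odd, then $\Sq^1$ vanishes on $H^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the integral class $x^m$ were divisible by $2$ for some $m$ with $2m\le n$, then $\int_Mx^n$ would be divisible by $4$. This proves (1).

Identify $\operatorname{End}(H)$ with $H\otimes H$, letting $\alpha\otimes\alpha'$ act by $c\mapsto\langle\alpha',c\rangle\alpha$. Taking the commutator with the cup product by a class $\gamma$ then becomes multiplication by $\gamma\otimes1+1\otimes\gamma$. Put
$$\delta=x\otimes1+1\otimes x.$$
By (\ref{classical}) and Lemma~\ref{quantum}, the coefficient of $q$ in the operator $x*$ sends $\ell$ to $1$ and $\pt$ to $x$, and vanishes in all other degrees. So this coefficient is $\delta$.

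Let $b\in H^j$, and let $A\in(H\otimes H)[\theta]$ be the coefficient of $q$ in $Q\Sigma_b$. The coefficient of $q$ in the equation $[\nabla,Q\Sigma_b]=0$ reads
$$(\theta^2+\delta)A=\delta\,\big(\St(b)\otimes1+1\otimes\St(b)\big).$$
So the right hand side vanishes in $(H\otimes H)[\theta]/(\theta^2+\delta)$. This ring is free over $H\otimes H$ with basis $1,\theta$. We obtain
\begin{equation}\label{sq}
\sum_i\delta^{\lfloor(j-i)/2\rfloor+1}\big(\Sq^ib\otimes1+1\otimes\Sq^ib\big)=0,
\end{equation}
both when $i$ runs over the even integers in $[0,j]$ and when it runs over the odd ones.

Take the sum over even $i$, and project the first tensor factor to the quotient of $H^j$ by the polynomials in $x$. The only term which survives is $b\otimes x^{\lfloor j/2\rfloor+1}$. This proves (2).

For (3), let $n=2h+1$ and $j=2h$, and take the sum over odd $i$. Its component in $H^n\otimes H$ is $\Sq^1b\otimes x^h$. Since $x^h\neq0$ by (1), we get $\Sq^1b=0$.
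\end{proof}

\subsection{Torsion at the prime $2$}
\
\medskip

\begin{proposition}\label{two}
$H^*(M;\Z)$ has no $2$-torsion.
\end{proposition}

\begin{proof}
By Lemma~\ref{steenrod} (1) and (2), $H^j(M;\F_2)$ consists of polynomials in $x$ for $j\le n-1$ if $n$ is even, and for $j\le n-2$ if $n$ is odd. In these degrees its dimension is $b_j(M)$, so $H_j(M;\Z)$ has no $2$-torsion. By Poincar\'e duality, $H_j(M;\Z)$ and $H_{2n-1-j}(M;\Z)$ have isomorphic torsion subgroups. This settles the case of even $n$. If $n=3$, then $F$ is a closed oriented surface, and the claim follows from (\ref{thom}).

Now let $n=2h+1$ with $h\geq2$. Only $H_{n-1}(M;\Z)$ and $H_n(M;\Z)$ can have $2$-torsion, and their $2$-primary torsion subgroups are isomorphic to one group $G$. Suppose that $G\neq0$. By Lemma~\ref{steenrod} (3), $G$ has no direct summand $\Z/2$. Hence $H^*(M;\Z/4)$ is a free $\Z/4$-module whose reduction modulo $2$ is $H^*(M;\F_2)$.

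From now on we use coefficients in $\Z/4$, and we set $q=1$. The module $V=H^{n-1}$ has rank at least $2$, and $x^h$ is part of a basis of it. By Lemma~\ref{steenrod} (2), $x^{h+1}$ is divisible by $2$. The module $H^{n-3}$ is free on $x^{h-1}$. So for $c,c'\in V$ we can write
$$c*c'=B(c,c')\,\ell,\qquad\ell*c=\lambda(c)\,x^{h-1},$$
where $B(c,c')=\int_Mxcc'$ and $\lambda(c)\in\Z/4$.

{\bf Step 1}: We show that $B(c,c)$ is even for all $c\in V$.

The number $B(c,x^h)=\int_Mx^{h+1}c$ is even. We have $x^h*x^h=2\ell$. Since $h\geq2$, we also have $\ell*x^h=(\pt+1)*x^{h-1}=2x^{h-1}$. The equation $(x^h*x^h)*c=x^h*(x^h*c)$ therefore gives $2\lambda(c)=2B(c,x^h)=0$. So $\lambda(c)$ is even. The equation $(c*c)*x^h=c*(c*x^h)$ now gives $2B(c,c)=B(c,x^h)\lambda(c)=0$.

{\bf Step 2}: We derive a contradiction.

Choose $a\in V$ and $b\in H^{n+1}$ with $\langle a,b\rangle=1$ and $\langle x^h,b\rangle=0$. For $c\in V$ we have $(\pt+1)*c=x*\ell*c=\lambda(c)x^h$, and hence
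\begin{equation}\label{orth}
\big\langle(\pt+1)*c,\,b\big\rangle=0.
\end{equation}
The class $c*b$ lies in $H^0\oplus H^{2n}$. Its pairing with $1$ is $\langle c,b\rangle$, and by (\ref{orth}) its pairing with $\pt$ is $-\langle c,b\rangle$. Thus $c*b=\langle c,b\rangle(\pt-1)$.

Let $\mu=\ell*b$, which lies in $V$, and let $\kappa=\langle\mu,b\rangle$. We square $c*b$ and pair the result with $1$. This gives
\begin{equation}\label{square}
B(c,c)\,\kappa=-2\langle c,b\rangle^2\qquad\text{for all }c\in V.
\end{equation}
By (\ref{orth}), the class $x\mu=(\pt+1)*b$ is orthogonal to $V$, so $B(\mu,\mu)=0$. Taking $c=\mu$ in (\ref{square}), we get $2\kappa^2=0$, so $\kappa$ is even. Now take $c=a$. By Step 1 the left hand side of (\ref{square}) is zero in $\Z/4$, while the right hand side is $2$. Hence $G=0$.
\end{proof}

\subsection{Proofs of Theorem~\ref{ring} and Corollary~\ref{cor}}\label{secend}
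\
\medskip

\begin{proof}[Proof of Theorem~\ref{ring}]
In case {\bf (A)}, the statement is the semifree case of \cite[Theorems 1 and 2]{LT}.

In case {\bf (B)}, Propositions~\ref{odd} and \ref{two} show that $H^*(M;\Z)$ is torsion free, with the Betti numbers of $Q_n$. So the formula for $c(M)$ in Lemma~\ref{topology} holds over $\Z$. For $2j\le n$ the class $x^j$ is primitive, since $\int_Mx^n=2$ is square free. Thus $H^{2j}(M;\Z)$ is generated by $x^j$ if $2j<n$, and, by duality, by $\frac12x^j$ if $2j>n$. This determines the ring when $n$ is odd.

Let $n=2h$. Extend $v=x^h$ to a basis $v,w$ of the unimodular lattice $H^n(M;\Z)$. Since $\langle v,v\rangle=2$, the number $\langle v,w\rangle$ is odd. Adding a multiple of $v$ to $w$, we may assume that it equals $1$. Then $xw=\frac12x^{h+1}$, and $2\langle w,w\rangle-1=\pm1$. So $\langle w,w\rangle$ is $0$ or $1$, according to whether the signature is $0$ or $2$. The signature therefore determines the ring.

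In both cases the same description applies to $Q_n$, which has the same signature as $M$. This gives the required isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If the even Betti numbers are minimal, then Assumption~\ref{minimal} holds, and case {\bf (B)} can occur only for odd $n$. By Theorem~\ref{ring}, $H^j(M;\Z)\cong H^j(\CP^n;\Z)$ for all $j$. The ring tells the two cases apart, because $\int_Mx^n$ is $1$ in the first and $2$ in the second. So it determines $c(M)$ as a polynomial in $x$.

The rational cohomology rings of projective spaces and quadrics are complete intersections, so any simply connected space with one of these rings is formal. In dimension at least $5$, there are only finitely many diffeomorphism types of closed, simply connected, formal manifolds with a given integral cohomology ring and given Pontryagin classes \cite{Su,KT}. The last claim thus follows from Theorems~\ref{pi1} and \ref{ring}.
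\end{proof}

\section{Discussion and a question}

Theorem~\ref{pi1} and Lemma~\ref{interpolation} hold for arbitrary weights, but the classification does not. The Fano threefolds $V_5$ and $V_{22}$ have minimal even Betti numbers and carry Hamiltonian circle actions with four fixed points \cite{To,Mc}. For general weights, Lemma~\ref{euler} determines only a weighted sum of the first Chern classes of the isotypic summands of $N_k^\pm$. This is not enough to compute the derivatives used in Section~\ref{secthree}.

In case {\bf (B)}, the isomorphism (\ref{thom}) shows that the middle component has the integral cohomology groups of $Q_{n-2}$. Our arguments do not determine its fundamental group.

\begin{question}
Under Assumption~\ref{minimal}, is every fixed component simply connected?
\end{question}

\end{document}
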